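\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Simple Banach Lie Algebras with Countable Spectra]{Classification of Simple Banach Lie Algebras with Countable Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B65, 47A15; Secondary 17C65, 46H70, 47A10}


\begin{abstract}
We show that a separable, topologically simple, complex Banach Lie algebra whose adjoint operators have countable spectra is an Engel algebra, is finite dimensional, or contains a dense finitary classical ideal. The algebras of the last two kinds are also characterized by the existence of a derivation with a nonzero compact power. We further obtain that a closed Lie algebra of quasinilpotent operators has a hyperinvariant subspace as soon as one of its elements has a nonzero compact power.
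\end{abstract}

\maketitle

\section{Introduction}

The structure theory of finite dimensional Lie algebras begins with Engel's Theorem and culminates in the Killing--Cartan classification. For compact operators, the first of these is well understood. Shulman and Turovski\u{\i} \cite{st1} solved a problem of Wojty\'{n}ski by showing that a Lie algebra of compact quasinilpotent operators is triangularizable. Kennedy \cite{ken} obtained the Jordan version for Schatten operators, and Kennedy, Shulman and Turovski\u{\i} \cite{kst} removed the Schatten hypothesis. A basic tool in this subject, due to Wojty\'{n}ski \cite{woj1}, is that the adjoint operator $\ad(A)$ of a compact operator $A$ has countable spectrum, and that its nonzero eigenvalues produce operators of finite rank.

The expected infinite dimensional entries in a classification are the classical algebras of de la Harpe \cite{har} and their Banach space analogues. Fern\'{a}ndez L\'{o}pez \cite{fl} characterized such algebras under the hypothesis that an extremal element is present. The problem is to find such an element. For semisimple Banach algebras, the corresponding step is Barnes's theorem \cite{bar} that countable spectra force the existence of minimal idempotents, and Aupetit and Baribeau \cite{ab} extended this to Jordan algebras. The main result of this paper is that a separable, infinite dimensional, topologically simple Banach Lie algebra is classical if and only if its adjoint operators have countable spectra and are not all quasinilpotent. No representation, involution, trace or finite multiplicity is assumed. The proof builds a highest weight vector from the spectrum itself.

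We also show that the classical algebras are detected by a single derivation with a nonzero compact power. The same method extends the reducibility theorem of \cite{st1} from compact operators to operators with a nonzero compact power, and a related argument applies to abstract Jordan algebras. Some compactness is needed for reducibility, since quasinilpotent operators without invariant subspaces exist even on Hilbert space (see \cite{bad}).

\section{Preliminaries}

All spaces are complex, and operators on Banach spaces, including derivations and automorphisms, are bounded. We write $\sigma(A)$, $r(A)$ and $r_e(A)$ for the spectrum, spectral radius and essential spectral radius of $A$. A set of operators is irreducible if it has no nontrivial closed invariant subspace. Lomonosov's Lemma states that if $\mathcal{A}$ is an irreducible algebra and $K\neq0$ is compact, then $1$ is an eigenvalue of $BK$ for some $B\in\mathcal{A}$ (see \cite{rr}).

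A Banach Lie algebra $\cL$ is normed so that $\|[x,y]\|\leq\|x\|\|y\|$, and $\ad(x)y=[x,y]$. It is an Engel algebra if every $\ad(x)$ is quasinilpotent. It is topologically simple if it is noncommutative and has no nontrivial closed ideal. Let $\cM(\cL)$ be the closed algebra generated by $\ad(\cL)$, with no identity adjoined. If $\cL$ is topologically simple, then its centre is zero, $[\cL,\cL]$ is dense, and $\cM(\cL)x$ is dense for all $x\neq0$. Moreover, the automorphisms $e^{\ad(x)}$ form an irreducible set.

An element $x$ is a sandwich if $\ad(x)^2=0$, and $\cL$ is nondegenerate if it has no nonzero sandwich. A nonzero element $x$ is extremal if $\ad(x)^2\cL=\CC x$. If $X=\ad(x)$ satisfies $X^3=0$, and $Y=\ad(y)$ is arbitrary, then \cite{ben}
\begin{equation}\label{ident}
X^2YX=XYX^2,\qquad \ad(X^2y)^2=X^2Y^2X^2,\qquad \ad(X^2y)^3=0.
\end{equation}

Let $E$ be an infinite dimensional vector space. The finitary classical Lie algebras on $E$ are of three types. The algebra $\mathfrak{fsl}$ consists of the trace zero operators in $E\otimes F$, where $F$ is a separating space of linear functionals on $E$. The algebras $\mathfrak{fso}$ and $\mathfrak{fsp}$ consist of the finite rank operators which are skew for a nondegenerate symmetric or alternating form. We call a Banach Lie algebra \emph{classical} if it has a dense ideal isomorphic to one of these. The compact operators and the Schatten classes $\mathcal{C}_p$, $1<p<\infty$, on an infinite dimensional Hilbert space are examples. The algebraic part of the classification is known.

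\begin{theorem}[Baranov \cite{bara}, Draper et al.\ \cite{dfgg}]\label{alg}
In a nondegenerate complex Lie algebra, an extremal element generates a simple ideal. A simple nondegenerate complex Lie algebra with an extremal element is finite dimensional or finitary classical.
\end{theorem}

Nondegeneracy will come from the theorem of Zelmanov and Kostrikin \cite{zk} that a Lie algebra generated by finitely many sandwiches is nilpotent.

\begin{lemma}\label{nondeg}
Let $\cL$ be topologically simple. If the spectrum of some operator in $\cM(\cL)$ has a nonzero isolated point, then $\cL$ is nondegenerate.
\end{lemma}

\begin{proof}
Suppose there is a nonzero sandwich. Automorphisms permute the sandwiches, so their span is dense. Let $c_1,\dots,c_m$ be sandwiches. Form the semidirect product of $\cL$ with the module of all functions from $\cL$ to $\cL$, on which $\cL$ acts pointwise, and let $v$ be the identity function. In this algebra $c_1,\dots,c_m,v$ are sandwiches, so they generate a nilpotent subalgebra. Thus all sufficiently long products of the $\ad(c_i)$ annihilate $v$, which means that they vanish on $\cL$. Hence every operator in $\cM(\cL)$ is a limit of nilpotent operators. The spectrum of such a limit is connected and contains $0$, a contradiction.
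\end{proof}

\begin{lemma}\label{rank}
Let $\cL$ be nondegenerate. If there is $x\neq0$ such that $\ad(x)^3=0$ and $\ad(x)^2$ has finite rank, then $\cL$ has an extremal element.
\end{lemma}

\begin{proof}
Choose $x$ so that this rank is minimal, and put $B=\ad(x)^2\cL$. By \eqref{ident} and minimality, for each nonzero $b\in B$ the operator $\ad(b)^2$ induces a bijection of $\cL/\ker\ad(x)^2$ onto $B$. Its determinant in fixed bases is a nonconstant homogeneous polynomial on $B$ which vanishes only at $0$. So $\dim B=1$, and any nonzero $b\in B$ is extremal.
\end{proof}

\section{Operators with a Compact Power}

For a compact set $M$ of operators, let $M^n$ be the set of products of $n$ elements of $M$, and let $\|M^n\|$ be the largest of their norms. The joint spectral radius is $\rho(M)=\lim\|M^n\|^{1/n}$, and $\rho_e(M)$ is defined in the same way using the essential norm. The generalized Berger--Wang formula of Shulman and Turovski\u{\i} \cite{st2} (see also \cite{mor}) states that
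\begin{equation}\label{bw}
\rho(M)=\max\Big\{\rho_e(M),\ \limsup_{n\to\infty}\,\sup_{g\in M^n}r(g)^{1/n}\Big\}.
\end{equation}

\begin{lemma}\label{group}
Let $A^k$ be nonzero and compact, where $k\geq1$. Let $\Gamma$ be a group of invertible operators containing $e^{tA}$ for all $t\in\CC$, and let $\Gamma'$ be its commutant. If $\Gamma\cup\Gamma'$ is irreducible, then some $g\in\Gamma$ satisfies
\[
r(g)>\max\{1,r_e(g)\},\qquad r(g)^2>r(g^{-1})\max\{1,r_e(g)\}.
\]
\end{lemma}

\begin{proof}
By Lomonosov's Lemma there are finitely many $c_i\in\Gamma'$ and $g_i\in\Gamma$ such that $B=\sum c_ig_iA^k$ has the eigenvalue $1$. For $R\geq1$, let $M$ consist of the operators $g_ie^{tA}$ with $|t|=R$, together with their inverses. Since
\[
A^k=\frac{k!}{2\pi i}\int_{|t|=R}e^{tA}\,t^{-k-1}\,dt,
\]
we have $1\leq\|B^n\|\leq(k!R^{-k}\sum\|c_i\|)^n\|M^n\|$. So $\rho(M)$ is at least a fixed positive multiple of $R^k$. The essential norms of the elements of $M$, on the other hand, are $O(R^{k-1})$. Fix $R$ so large that they are bounded by a number $b$ with $1\leq b<\rho(M)$.

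By \eqref{bw}, along a sequence of integers $n$ there are $g\in M^n$ with $r(g)^{1/n}\to\rho(M)$. These satisfy $r_e(g)\leq b^n$ and $r(g^{-1})\leq\|M^n\|$, so both inequalities hold for large $n$.
\end{proof}

\begin{theorem}\label{engel}
Let $\cL$ be a closed Lie algebra of quasinilpotent operators on a Banach space. If some element of $\cL$ has a nonzero compact power, then $\cL$ and its commutant have a common nontrivial closed invariant subspace.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group generated by the $e^A$, $A\in\cL$. We recall Wojty\'{n}ski's argument \cite{woj2} that every element of $\Gamma$ has spectrum $\{1\}$. Let $g(t)=e^{tA_1}\cdots e^{tA_n}$ with $A_i\in\cL$. For small $t$, the Campbell--Hausdorff formula shows that $g(t)$ is the exponential of an element of $\cL$. The subharmonic function $\log r(g(t)-1)$ is therefore $-\infty$ near $0$, and hence everywhere. By Lemma \ref{group}, $\Gamma\cup\Gamma'$ is reducible. Finally, $\Gamma$ and $\cL$ have the same commutant and the same closed invariant subspaces.
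\end{proof}

The next two proofs use Wojty\'{n}ski's idea \cite{woj1} of obtaining finite rank operators from eigenvectors.

\begin{theorem}\label{deriv}
Let $\cL$ be topologically simple, and let $D$ be a derivation such that $D^k$ is nonzero and compact for some $k\geq1$. Then $\cL$ is nondegenerate and has an extremal element.
\end{theorem}

\begin{proof}
The map $\Delta(W)=DW-WD$ leaves $\cM(\cL)$ invariant, and $\Delta^{2k-1}(W)$ is always compact. Suppose that $\Delta^{2k-1}$ vanishes on $\cM(\cL)$. Since $\Delta(\ad(x))=\ad(Dx)$, the operator $D$ is then nilpotent. Let $n\geq k$ be maximal with $D^n\neq0$. For $W\in\cM(\cL)$ we get $0=\Delta^{2n}(W)=\pm\binom{2n}{n}D^nWD^n$, which contradicts the irreducibility of $\cM(\cL)$. Thus $\cM(\cL)$ contains a nonzero compact operator. By Lomonosov's Lemma it contains one with the eigenvalue $1$, so $\cL$ is nondegenerate by Lemma \ref{nondeg}.

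Apply Lemma \ref{group} to the automorphism group of $\cL$. The resulting $g$ has an eigenvector $x$ whose eigenvalue $\mu$ satisfies $|\mu|=r(g)$. For $X=\ad(x)$ we have
\[
gX^j=X^j(\mu^jg),\qquad \sigma(\mu^jg)\subseteq\{z:|z|\geq r(g)^j/r(g^{-1})\}.
\]
An operator intertwining two operators with disjoint spectra is zero, so $X^3=0$. The Riesz projection $Q$ of $g$ for the set $|z|\geq r(g)^2/r(g^{-1})$ has finite rank, and for the same reason $(1-Q)X^2=0$. Now apply Lemma \ref{rank}.
\end{proof}

In a Jordan--Banach algebra, put $U_ax=2a(ax)-a^2x$. The algebra is nondegenerate if $U_a\neq0$ for all $a\neq0$. In that case the sum of its minimal inner ideals is an ideal, called the socle \cite{or}.

\begin{theorem}
Let $\cJ$ be an infinite dimensional Jordan--Banach algebra with no nontrivial closed ideal. If some $U_a$ is nonzero and compact, then $\cJ$ is nondegenerate and has dense socle.
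\end{theorem}

\begin{proof}
The operators $U_b$ on $\cJ$, with $b$ in the unitization, generate an irreducible semigroup. Its ideal generated by $U_a$ is also irreducible \cite{rr}. By Turovski\u{\i}'s theorem \cite{tur} that a semigroup of compact quasinilpotent operators is reducible, some product $T=U_{b_1}\cdots U_{b_n}$ containing the factor $U_a$ has an eigenvector $x$ with eigenvalue $\mu\neq0$. With $T'=U_{b_n}\cdots U_{b_1}$, the fundamental formula gives $\mu^2U_x=TU_xT'$. Choose a finite rank Riesz projection $Q$ of $T$ with $r((1-Q)T)\|T'\|<|\mu|^2$. Iterating the last identity gives $(1-Q)U_x=0$, so the inner ideal $U_x\cJ$ is finite dimensional.

It remains to prove nondegeneracy. A degenerate Jordan algebra has a nonzero locally nilpotent ideal \cite{zel}, and the multiplications by the elements of a locally nilpotent subalgebra generate a locally nilpotent algebra \cite[Chapter 4]{zsss}. Such an ideal would be dense in $\cJ$. Then $T$ would be a limit of nilpotent operators, which is impossible since $\mu$ is isolated in $\sigma(T)$.
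\end{proof}

\section{Derived Sets of the Spectrum}

An analytic multifunction on a plane domain is an upper semicontinuous map $K$ into the nonempty compact subsets of $\CC$ with the following property: $t\mapsto\max_{w\in K(t)}\psi(t,w)$ is subharmonic on any open set over which $\psi$ is plurisubharmonic near the graph of $K$. We use the following facts from \cite[Chapter VII]{aup}.

\begin{enumerate}
\item[(A1)] The spectrum of a holomorphic operator valued function is an analytic multifunction. So is the intersection of a decreasing sequence of analytic multifunctions.
\item[(A2)] If a circle misses $K(t)$ for all $t$ in a subdomain, then the part of $K$ on either side of the circle is identically empty or analytic on that subdomain. Consequently, an analytic multifunction with countable values is continuous.
\item[(A3)] If $K(t)$ is a single point for all $t$ in a nonempty open set, then it is a single point for all $t$, and this point is holomorphic in $t$. If $K(t)$ is countable on a nonempty open set, then it is countable for all $t$.
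\item[(A4)] (Oka--Nishino) Call an isolated point $w$ of $K(t)$ good if some disc about $w$ contains only finitely many points of $K(t')$ for each $t'$ near $t$. Deleting the good points gives a multifunction $DK$ which is identically empty or analytic.
\end{enumerate}

For a compact set $C$ and a countable ordinal $\alpha$, let $C^{(\alpha)}$ be its Cantor--Bendixson derivative of order $\alpha$. The map $C\mapsto C^{(\alpha)}$ is Borel. For this, and for the facts about Baire category used below, see \cite{kec}.

\begin{lemma}\label{onevar}
Let $K$ be an analytic multifunction with countable values. For each countable ordinal $\alpha$ there is a multifunction contained in $K$, identically empty or analytic, which equals $K(t)^{(\alpha)}$ for all $t$ outside a meagre set.
\end{lemma}

\begin{proof}
By transfinite induction, using (A1) and (A4), it suffices to show that for $t$ outside a meagre set every isolated point of $K(t)$ is good. Consider pairs of rational discs $U$, $\Delta$ such that $\partial\Delta$ misses $K(t)$ for all $t\in U$. By (A2), the set of $t\in U$ for which $K(t)\cap\Delta$ has at most one point is closed in $U$. If $K(t)$ has an isolated point which is not good, then $t$ lies on the boundary of one of these countably many sets.
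\end{proof}

From here through Theorem \ref{count}, $\cL$ is a separable, topologically simple Banach Lie algebra which is not an Engel algebra, and in which every $\ad(x)$ has countable spectrum. It is nondegenerate by Lemma \ref{nondeg}. Since its centre is zero, it is the Lie algebra of a connected complex Banach Lie group $G$ \cite{ek}, which is separable.

Write $S(g)=\sigma(\Ad(g))$. This set is countable. Indeed, $S(\exp(tx_1)\cdots\exp(tx_n))$ is countable for small $t$, when the product is an exponential, and hence for all $t$ by (A1) and (A3).

For each countable ordinal $\alpha$, choose a dense $G_\delta$ set $\Omega_\alpha\subseteq G$ on which the restriction of the Borel map $g\mapsto S(g)^{(\alpha)}$ is continuous. Let $K_\alpha$ be the multifunction on $G$ whose graph is the closure of
\[
\{(g,w):g\in\Omega_\alpha,\ w\in S(g)^{(\alpha)}\}.
\]
Then $K_\alpha$ is upper semicontinuous, $K_\alpha\subseteq S$, and $K_\alpha(g)=S(g)^{(\alpha)}$ for $g\in\Omega_\alpha$. Replacing $\Omega_\alpha$ by a dense subset does not change $K_\alpha$, so these closed graphs decrease as $\alpha$ increases. By separability, $K_\beta=K_{\beta+1}$ for some countable $\beta$. A nonempty countable compact set has an isolated point, so
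\begin{equation}\label{bound}
S(g)^{(\beta)}=\emptyset\quad\text{for a comeagre set of }g\in G.
\end{equation}

\begin{lemma}\label{curves}
If $c$ is a holomorphic map of a plane domain into $G$, then $K_\alpha\circ c$ is identically empty or analytic.
\end{lemma}

\begin{proof}
By the Kuratowski--Ulam theorem, there is a comeagre set of $h\in G$ such that $hc(t)\in\Omega_\alpha$ for a comeagre set of $t$. For such $h$, let $K^h$ be the multifunction obtained by applying Lemma \ref{onevar} to $S(hc(t))$. It equals $K_\alpha(hc(t))$ for a comeagre set of $t$. By continuity, $K^h(t)\subseteq K_\alpha(hc(t))$ for all $t$.

Let $w_0\in K_\alpha(c(t_0))$. By the definition of $K_\alpha$ and its continuity on $\Omega_\alpha$, we can choose such elements $h_n\to1$, together with $t_n\to t_0$ and $w_n\in K^{h_n}(t_n)$, so that $w_n\to w_0$. Each $K^{h_n}$ is then nonempty everywhere, and all limit points of the sets $K^{h_n}(t)$ lie in $K_\alpha(c(t))$. In particular $K_\alpha\circ c$ is nonempty everywhere.

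Let $\psi$ be continuous and plurisubharmonic near the graph of $K_\alpha\circ c$ over a closed disc centred at $t_0$. Write $m(t)$ and $m_n(t)$ for the maxima of $\psi(t,\cdot)$ on $K_\alpha(c(t))$ and $K^{h_n}(t)$. For large $n$ the functions $m_n$ are subharmonic near the disc and uniformly bounded above on it, and $\limsup m_n\leq m$. The number $\psi(t_n,w_n)$ is at most the Poisson integral of $m_n$ at $t_n$. By Fatou's Lemma, $\psi(t_0,w_0)$ is at most the mean of $m$ over the boundary circle. Thus the upper semicontinuous function $m$ is subharmonic. The case of a general $\psi$ follows by decreasing smooth approximation.
\end{proof}

\section{The Main Result}

We first find a part of the spectrum which behaves like a simple dominant eigenvalue.

\begin{lemma}\label{choice}
There are $a\in\cL$, $s>0$ and a countable ordinal $\alpha$ such that the line $\re z=s$ misses $\sigma(\ad(a))$, and such that $K_\alpha(g)$ has exactly one point outside the circle $|z|=e^s$ for every $g$ near $\exp a$.
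\end{lemma}

\begin{proof}
Let $U$ be an open ball about $0$, of radius less than $1$, which $\exp$ maps homeomorphically onto an open set. For $x\in U$, the exponential function maps $\sigma(\ad(x))$ homeomorphically onto $S(\exp x)$. The set of $x\in U$ with $r(\ad(x))>0$ is nonempty, and it is open because such a spectrum has a nonzero isolated point. By \eqref{bound}, $\sigma(\ad(x))^{(\beta)}$ is empty on a comeagre subset of it.

For $x$ in this subset, a spectral point of maximal modulus is isolated in $\sigma(\ad(x))^{(\alpha)}$ for some $\alpha<\beta$. Cut off a small cap containing this point from the disc $|z|\leq r(\ad(x))$. We obtain rational numbers $\theta$ and $s>0$ such that $\sigma(\ad(e^{i\theta}x))$ misses the line $\re z=s$, and its derivative of order $\alpha$ has exactly one point to the right of that line.

There are only countably many triples $(\alpha,\theta,s)$. For one of them, the Borel set of corresponding elements $e^{i\theta}x$ is comeagre in a nonempty open set. Let $a$ be an element of both sets. The assertion then holds for a dense set of $g$ near $\exp a$. For every $g$ near $\exp a$, the outer part of $K_\alpha(g)$ is nonempty because the graph is closed. If it had two points, then Lemma \ref{curves} and (A2), applied to complex lines in a chart, would give two points throughout a neighbourhood of $g$, which is impossible.
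\end{proof}

Fix $a$, $s$ and $\alpha$, and put $K=K_\alpha$, $\delta=\ad(a)$ and $\Sigma=\re\sigma(\delta)$. The set $\Sigma$ is countable and compact, and contains $0$. For real $u$, define
\begin{align*}
\cL_{\leq u}&=\{x:\limsup_{T\to+\infty}T^{-1}\log\|e^{T\delta}x\|\leq u\},\\
\cL_{\geq u}&=\{x:\limsup_{T\to+\infty}T^{-1}\log\|e^{-T\delta}x\|\leq -u\}.
\end{align*}
Since $e^{T\delta}$ is an automorphism,
\[
[\cL_{\leq u},\cL_{\leq u'}]\subseteq\cL_{\leq u+u'},\qquad
[\cL_{\geq u},\cL_{\geq u'}]\subseteq\cL_{\geq u+u'}.
\]
For $u\notin\Sigma$, these two spaces are the complementary Riesz subspaces of $\delta$ determined by the line $\re z=u$.

Let $\ell=\max\Sigma$, so that $\ell>s$. Then $\min\Sigma=-\ell$. Indeed, if $\min\Sigma>-\ell$, then for small $\varepsilon>0$ the nonzero space $\cL_{\geq\ell-\varepsilon}$ would consist of sandwiches, and the opposite inequality is excluded in the same way.

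Choose $\gamma>0$ so that $-\gamma\notin\Sigma$ and $[s-\gamma,s+\gamma]$ misses $\Sigma$. In particular $\gamma<s$. Let $P$ be the projection onto $V=\cL_{\geq s}$ along $V'=\cL_{\leq s}$, and put
\[
\cN=\cL_{\leq-\gamma},\qquad \cQ=\{x:[x,V]\subseteq V\}.
\]
These are closed subalgebras, $[\cN,V']\subseteq V'$, and $\cL_{\geq-\gamma}\subseteq\cQ$. Hence $\cL=\cN+\cQ$.

\begin{lemma}\label{gap}
Let $T$ be a sufficiently large real number, and let $g=\exp n\exp q\exp q'$, where $n\in\cN$, $q,q'\in\cQ$ and $\|n\|+\|q\|+\|q'\|<\gamma T/12$. Then $K(g\exp Ta)$ consists of one point $\lambda_T(g)$ of modulus greater than $e^{Ts}$, together with points of modulus at most $e^{T(s-\gamma/2)}$. The point $\lambda_T(g)$ is holomorphic in $g$.
\end{lemma}

\begin{proof}
Write $N=\|n\|+\|q\|+\|q'\|$ and $R=\Ad(g)$, and let $C$ denote constants independent of $g$ and $T$. The operator
\[
PR|_V=(Pe^{\ad(n)}|_V)(e^{\ad(q)}e^{\ad(q')}|_V)
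\]
has an inverse of norm at most $Ce^N$. So the block triangular operator $RP+1-P$ has an inverse of norm at most $Ce^{2N}$. Write $e^{T\delta}=E_+\oplus E_-$ on $V\oplus V'$. Then $\|E_+^{-1}\|\leq Ce^{-T(s+\gamma)}$ and $\|E_-\|\leq Ce^{T(s-\gamma)}$. For $e^{T(s-\gamma/2)}\leq|z|\leq e^{Ts}$ we have
\[
(z-Re^{T\delta})(-E_+^{-1}\oplus z^{-1})=(RP+1-P)-zE_+^{-1}P-z^{-1}RE_-(1-P).
\]
The last two terms have norm at most $Ce^{N-\gamma T/2}$, and $3N<\gamma T/4$. Hence $S(g\exp Ta)$ misses this annulus when $T$ is large.

Let $O$ be the open set of pairs $(h,T)\in G\times(0,\infty)$ such that $S(h)$ misses the circle $|z|=e^{Ts}$. Consider the pairs near which $K$ has exactly one point outside this circle. They form an open subset of $O$. By Lemma \ref{curves}, (A2) and (A3), applied to complex lines in a convex chart, this subset is also closed in $O$, and the point is holomorphic in $h$. The subset contains $(\exp a,1)$ by Lemma \ref{choice}. It therefore contains all the pairs $(\exp Ta,T)$, and hence all the pairs $(g\exp Ta,T)$ under consideration.
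\end{proof}

\begin{lemma}\label{chi}
There are a bounded linear functional $\varphi$ on $\cL$ with $\varphi(a)\neq0$, and a holomorphic function $\chi$ near $1\in G$ with $\chi(1)=1$ and $d\chi(1)=\varphi$, which have the following properties for $g$ near $1$.
\begin{enumerate}
\item[(i)] $\chi(g\exp q)=\chi(g)e^{\varphi(q)}$ for all small $q\in\cQ$.
\item[(ii)] If $\ad(y)^3=0$, then $\chi(g\exp ty)$ is a polynomial of degree at most $2$ in $t$, for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi_T=\lambda_T/\lambda_T(1)$ and $\varphi_T=d\chi_T(1)$. On the ball of radius $\gamma T/12$ in $\cN\times\cQ\times\cQ$, the function
\[
f_T(n,q,q')=\log\chi_T(\exp n\exp q\exp q'),\qquad f_T(0)=0,
\]
is holomorphic, and $\re f_T\leq CT$. By the Borel--Carath\'{e}odory inequality, its homogeneous term of degree $j$ has norm at most $2CT(\gamma T/12)^{-j}$. So the $\varphi_T$ are uniformly bounded, and
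\[
f_T(n,q,q')=\varphi_T(n+q+q')+O(1/T)
\]
uniformly on bounded sets. Let $T\to\infty$ along a sequence for which $\varphi_T$ has a weak$^*$ limit $\varphi$. The map $(n,q)\mapsto\exp n\exp q$ on $\cN\times\cL_{\geq-\gamma}$ gives a chart at $1$. Thus $\chi_T$ converges, uniformly on compact subsets of a neighbourhood of $1$, to a holomorphic function $\chi$ without zeros, and
\[
\chi(\exp n\exp q\exp q')=e^{\varphi(n+q+q')}.
\]
This gives (i) and $d\chi(1)=\varphi$.

For small $t$, the value $\lambda_T(\exp ta)$ is one of the numbers $e^{(T+t)\mu}$ with $\mu\in\sigma(\delta)$ and $\re\mu>s$. By countability and the identity theorem, $\mu$ can be taken independent of $t$. Then $\varphi_T(a)=\mu$, and so $\re\varphi(a)\geq s>0$.

For (ii), fix $g$ and $y$, and choose $\tau>0$ so that $g\exp ty$ stays in the domain of $\chi$ for $|t|\leq\tau$. Let $p$ be the Taylor polynomial of degree $2$ at $0$ of $f(t)=\chi(g\exp ty)$. By Lemma \ref{curves}, the function
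\[
u_T(t)=\log\max\big\{|w|\,|w-p(t)|^3:\ w\in\lambda_T(1)^{-1}K(g\exp ty\exp Ta)\big\}
\]
is subharmonic on all of $\CC$. Since $\|\Ad(\exp ty)\|=O(|t|^2)$, the function $u_T(t)-8\log|t|$ is bounded above near infinity for each fixed $T$. The maximum principle gives
\[
u_T(t)\leq\max_{|t'|=\eta}u_T(t')+8\log(|t|/\eta)\qquad(0<\eta\leq|t|).
\]
For $|t|\leq\tau$, Lemma \ref{gap} shows that the points $w$ in the definition of $u_T$ are $\chi_T(g\exp ty)$ and points of modulus at most $e^{-\gamma T/2}$. Hence $e^{u_T}\to|f|\,|f-p|^3$ uniformly on this disc. As $f(t)-p(t)=O(|t|^3)$, we obtain
\[
|f(t)|\,|f(t)-p(t)|^3\leq C\eta^9(|t|/\eta)^8\qquad(0<\eta\leq|t|\leq\tau).
\]
Letting $\eta\to0$ shows that $f=p$.
\end{proof}

We now treat $\chi$ as a highest weight vector. The computation is of the kind familiar from the theory of Weyl modules \cite{cp}.

\begin{theorem}\label{count}
The algebra $\cL$ has an extremal element.
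\end{theorem}

\begin{proof}
Let $\cL$ act by left invariant vector fields on the germs of holomorphic functions at $1\in G$, and let $v$ be the germ of $\chi$. By Lemma \ref{chi}, $qv=\varphi(q)v$ for $q\in\cQ$, and $y^3v=0$ whenever $\ad(y)^3=0$. The set
\[
\cP=\{x\in\cL:xv\in\CC v\}=\{x\in\cL:xv=\varphi(x)v\}
\]
is a closed subalgebra containing $\cQ$, and $\varphi$ vanishes on $[\cP,\cP]$. Since $[\cL,\cL]$ is dense and $\varphi\neq0$, the subalgebra $\cP$ is proper. It therefore contains no nonzero ideal of $\cL$.

Fix $\varepsilon$ with $0<6\varepsilon<\gamma$, and put $W=\cL_{\leq-\ell+4\varepsilon}$. Then $[\cN,W]=0$. Since $\cL=\cQ+\cN$, the Poincar\'{e}--Birkhoff--Witt theorem shows that the ideal generated by an element $w\in W$ is the $\ad(\cQ)$-module generated by $w$. If $w\in\cP$, this ideal lies in $\cP$. Hence
\begin{equation}\label{faith}
W\cap\cP=0.
\end{equation}

Let $0\neq y\in\cL_{\leq-\ell+2\varepsilon}$ and $Y=\ad(y)$. Then $Y^3=0$ and $Y^2\cL\subseteq W$. Choose $u\notin\Sigma$ with $\ell-5\varepsilon<u<\ell-4\varepsilon$. Since $Y^2\cL_{\leq u}=0$, every $z\in Y^2\cL$ has the form $z=Y^2x$ with $x\in\cL_{\geq u}$. Both $x$ and $h=[x,y]\in\cL_{\geq u-\ell}$ belong to $\cQ$, while $[h,y]=z$ and $[y,z]=0$. In the enveloping algebra,
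\[
xy^{m+1}=y^{m+1}x+(m+1)y^mh+\binom{m+1}{2}y^{m-1}z\qquad(m\geq1).
\]
Applying this to $v$, we find that
\begin{equation}\label{key}
y^{m+1}v=0\quad\text{implies}\quad y^{m-1}zv=-\tfrac{2}{m}\varphi(h)\,y^mv.
\end{equation}
If $y^2v=0$, then \eqref{faith} and \eqref{key} give $z=-2\varphi(h)y$. Thus $Y^2\cL\subseteq\CC y$, and $y$ is extremal by nondegeneracy.

Now take $0\neq y\in\cL_{\leq-\ell+\varepsilon}$, and suppose that $y$ is not extremal. Choose $z\in Y^2\cL$ outside $\CC y$, with $x$ and $h$ as above. Since $y^3v=0$, \eqref{key} shows that $yz'v\in\CC y^2v$ for every $z'\in Y^2\cL$. This applies both to $z$ and to $[h,z]$, because $\ad(h)Y^2=-Y^2\ad(x)Y$ by \eqref{ident}. We have
\begin{align*}
h(y^2v)&=2yzv+\varphi(h)y^2v,\\
h(yzv)&=z^2v+y[h,z]v+\varphi(h)yzv.
\end{align*}
The first equation shows that $h$ preserves $\CC y^2v$, and the second then gives $z^2v\in\CC y^2v$. Consequently $(z+ty)^2v=p(t)y^2v$ for a monic quadratic polynomial $p$. If $t$ is a root of $p$, then $y'=z+ty$ is a nonzero element of $\cL_{\leq-\ell+2\varepsilon}$ with $(y')^2v=0$. By the previous paragraph, $y'$ is extremal.
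\end{proof}

We can now drop the standing hypotheses and state the classification.

\begin{theorem}\label{main}
Let $\cL$ be an infinite dimensional, topologically simple, complex Banach Lie algebra. The following conditions are equivalent.
\begin{enumerate}
\item $\cL$ is classical.
\item Some derivation of $\cL$ has a nonzero compact power.
\end{enumerate}
They imply the following condition, and are equivalent to it if $\cL$ is separable.
\begin{enumerate}
\item[(3)] Every $\ad(x)$ has countable spectrum, and $\cL$ is not an Engel algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (2) holds, or that (3) holds and $\cL$ is separable. Then $\cL$ is nondegenerate and has an extremal element $e$, by Theorem \ref{deriv} in the first case and by Lemma \ref{nondeg} and Theorem \ref{count} in the second. By Theorem \ref{alg}, $e$ generates a simple ideal $\cI$. Since $\cI$ is dense, it is infinite dimensional and nondegenerate, and $e$ is extremal in it. Theorem \ref{alg} now gives (1).

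Conversely, let $\cI$ be a dense finitary classical ideal, acting on a vector space $E$. An operator on $\cL$ which has finite rank on $\cI$ has finite rank on $\cL$. In each of the three types there is $u\in\cI$ with $u^2=0$ and $u\cI u\neq0$. Then $\ad(u)^2z=-2uzu$ for $z\in\cI$, and (2) follows. Also $\cI$ contains $\mathfrak{sl}_2$, so $\cL$ is not an Engel algebra.

Let $\pi$ be the quotient map modulo the compact operators on $\cL$, and let $\mathcal{A}$ be the closed unital algebra generated by $\pi(\ad(\cL))$. Fix $u\in\cI$, and let $B$ be a product, possibly empty, of operators from $\ad(\cI)$. On $\cI$, the operator $\ad(u)B\ad(u)$ is the sum of a finite rank map and a map $z\mapsto bz+zb'$, where $b$ and $b'$ lie in the finite dimensional space $u\operatorname{End}(E)u$. It follows that the map
\[
c\mapsto\pi(\ad(u))\,c\,\pi(\ad(u))
\]
has finite rank on $\mathcal{A}$. By density it is compact for every $u\in\cL$. Restricting it to the closed unital algebra generated by $\pi(\ad(u))$, we see that $\pi(\ad(u))^2$ has countable spectrum. So $\ad(u)$ has countable essential spectrum. The complement of this set is connected, so the remaining points of $\sigma(\ad(u))$ are isolated. This proves (3).
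\end{proof}

Countability of the adjoint spectra passes to closed subalgebras and to quotients by closed ideals. It holds in every closed Lie algebra of operators with countable spectra, since $\sigma(\ad(A))\subseteq\sigma(A)-\sigma(A)$. Thus every separable, topologically simple subquotient of such an algebra, and in particular of a closed Lie algebra of compact or Riesz operators, is Engel, finite dimensional or classical. We do not classify the Engel algebras, and we have proved that (3) implies (1) only in the separable case.

\begin{thebibliography}{99}

\bibitem{aup} B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, 1991.

\bibitem{ab} B. Aupetit and L. Baribeau, \emph{Sur le socle dans les alg\`{e}bres de Jordan--Banach}, Canad. J. Math. 41 (1989), 1090--1100.

\bibitem{bad} C. Badea, \emph{Quasinilpotent and quasidiagonal operators without invariant subspaces on real and complex Hilbert spaces}, arXiv:2612.11974.

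\bibitem{bara} A. A. Baranov, \emph{Finitary simple Lie algebras}, J. Algebra 219 (1999), 299--329.

\bibitem{bar} B. A. Barnes, \emph{On the existence of minimal ideals in a Banach algebra}, Trans. Amer. Math. Soc. 133 (1968), 511--517.

\bibitem{ben} G. Benkart, \emph{On inner ideals and ad-nilpotent elements of Lie algebras}, Trans. Amer. Math. Soc. 232 (1977), 61--81.

\bibitem{cp} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem{dfgg} C. Draper, A. Fern\'{a}ndez L\'{o}pez, E. Garc\'{\i}a and M. G\'{o}mez Lozano, \emph{The socle of a nondegenerate Lie algebra}, J. Algebra 319 (2008), 2372--2394.

\bibitem{ek} W. T. van Est and Th. J. Korthagen, \emph{Non-enlargible Lie algebras}, Indag. Math. 26 (1964), 15--31.

\bibitem{fl} A. Fern\'{a}ndez L\'{o}pez, \emph{Banach--Lie algebras with extremal elements}, Q. J. Math. 62 (2011), 115--129.

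\bibitem{har} P. de la Harpe, \emph{Classical Banach--Lie Algebras and Banach--Lie Groups of Operators in Hilbert Space}, Lecture Notes in Math. 285, Springer, 1972.

\bibitem{kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{ken} M. Kennedy, \emph{Triangularization of a Jordan algebra of Schatten operators}, Proc. Amer. Math. Soc. 136 (2008), 2521--2527.

\bibitem{kst} M. Kennedy, V. S. Shulman and Yu. V. Turovski\u{\i}, \emph{Invariant subspaces of subgraded Lie algebras of compact operators}, Integral Equations Operator Theory 63 (2009), 47--93.

\bibitem{mor} I. D. Morris, \emph{The generalised Berger--Wang formula and the spectral radius of linear cocycles}, J. Funct. Anal. 262 (2012), 811--824.

\bibitem{or} J. M. Osborn and M. L. Racine, \emph{Jordan rings with nonzero socle}, Trans. Amer. Math. Soc. 251 (1979), 375--387.

\bibitem{rr} H. Radjavi and P. Rosenthal, \emph{Simultaneous Triangularization}, Springer, 2000.

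\bibitem{st1} V. S. Shulman and Yu. V. Turovski\u{\i}, \emph{Joint spectral radius, operator semigroups, and a problem of W. Wojty\'{n}ski}, J. Funct. Anal. 177 (2000), 383--441.

\bibitem{st2} V. S. Shulman and Yu. V. Turovski\u{\i}, \emph{Topological radicals and joint spectral radius}, Funct. Anal. Appl. 46 (2012), 287--304.

\bibitem{tur} Yu. V. Turovski\u{\i}, \emph{Volterra semigroups have invariant subspaces}, J. Funct. Anal. 162 (1999), 313--322.

\bibitem{woj1} W. Wojty\'{n}ski, \emph{Banach--Lie algebras of compact operators}, Studia Math. 59 (1977), 263--273.

\bibitem{woj2} W. Wojty\'{n}ski, \emph{Quasinilpotent Banach--Lie algebras are Baker--Campbell--Hausdorff}, J. Funct. Anal. 153 (1998), 405--413.

\bibitem{zel} E. I. Zelmanov, \emph{Absolute zero-divisors and algebraic Jordan algebras}, Siberian Math. J. 23 (1982), 841--854.

\bibitem{zk} E. I. Zelmanov and A. I. Kostrikin, \emph{A theorem on sandwich algebras}, Trudy Mat. Inst. Steklov. 183 (1990), 106--111.

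\bibitem{zsss} K. A. Zhevlakov, A. M. Slin'ko, I. P. Shestakov and A. I. Shirshov, \emph{Rings That Are Nearly Associative}, Academic Press, 1982.

\end{thebibliography}

\end{document}
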